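\documentclass[aip,rsi,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{A continuously pumped condensate from an isobaric flow of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static traps that are filled from a thermal beam by elastic collisions have remained far from quantum degeneracy. We show theoretically that a flat, tapered evaporation channel attached to such a trap can close this gap without resonant light. We give an exact stationary solution of the transport equations, including heat conduction, background loss and three-body recombination, and prove its linear stability between regulated reservoirs. For a beam that has sustained a phase-space density of $9\times10^{-8}$ at $102\,\mu$K in experiment, the model yields $0.05$ after one channel. Four channels with a total length of $0.4\,$m sustain a condensate of about $3\times10^{4}$ atoms at $0.3\,\mu$K. These figures are predictions, not measurements.
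\end{abstract}

\maketitle

\section{Introduction}
Clocks without dead time~\cite{Clock}, atom lasers and sympathetic cooling all benefit from an uninterrupted supply of cold atoms. Condensates have been maintained by merging separately prepared clouds~\cite{Chikkatur}, and their repeated formation in dimple traps is being studied~\cite{Kovalchuk}. A stationary condensate of order $10^4$ strontium atoms was achieved by Chen \emph{et al.}~\cite{Chen}. Its reservoir is laser cooled on a narrow line, which restricts the choice of species and places resonant light next to the sample.

Elastic collisions offer a route without such light. Roos \emph{et al.}~\cite{Roos} showed that they can capture a guided beam in a static trap. Without inelastic loss, the predicted gain in phase-space density saturates at $10^3$ to $10^4$ for aspect ratios of $10^2$ to $10^3$. Mahnke \emph{et al.}~\cite{Mahnke} realized the scheme with $7.6\times10^7$ atoms/s of $^{87}$Rb. They obtained a phase-space density of $9\times10^{-8}$ and projected $7\times10^{-6}$ for a stronger trap and a fifteenfold flux. Dennis \emph{et al.}~\cite{Dennis} found that three-body loss makes the phase-space flux the figure of merit for pumping a condensate in a single trap. In their convention this beam supplies $3\times10^{-6}\,$s$^{-1}$, compared with $1.1\times10^{-2}\,$s$^{-1}$ for the source they single out.

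Evaporation can also be distributed along a guide, where $2\times10^{-7}$ has been reached~\cite{Lahaye}. Mandonnet \emph{et al.}~\cite{Mandonnet} estimated that a supersonic beam of $3\times10^9$ atoms/s approaches degeneracy after $4\,$m in the absence of inelastic loss. The closest earlier work is that of Olson \emph{et al.}~\cite{Olson}. They proposed a pressure-driven flow in a compressed guide and inferred from Monte Carlo simulations that $0.5\,$m should suffice. However, Meppelink \emph{et al.}~\cite{Meppelink} measured a strong axial heat flow in elongated clouds and questioned the feasibility of cooling in guides. It is therefore useful to have a solution in which conduction, losses and stability can be checked explicitly.

\section{Cooling mechanism for a reservoir with a temperature gradient}
We set $k_B=1$ and write $\rho=n\lambda^3$ for the phase-space density, with peak density $n$ and thermal wavelength $\lambda$. An isothermal harmonic trap with input flux $\Phi$ and background loss rate $\Gamma_1$ obeys $\rho\le(\Phi/\Gamma_1)(\hbar\bar\omega/T)^3$. For the trap and temperature of Ref.~\onlinecite{Mahnke}, this is $3\times10^{-4}$ even if every atom is captured.

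Suppose instead that the trap opens into a harmonic channel with a flat potential floor, along which the evaporation threshold decreases. The gas drifts slowly toward the cold end. Mechanical equilibrium keeps $nT^2$ uniform, and we call this quantity the pressure. Consequently,
\begin{equation}
\rho\propto T^{-7/2}.
\end{equation}
The measured reservoir already has the pressure of a gas with $\rho=1$ at $1\,\mu$K. The difficulty is to maintain the temperature difference against conduction. We do so by tapering the channel such that the conducted heat is a fixed fraction of the energy carried by the flow.

The pressure-driven flow is due to Ref.~\onlinecite{Olson}, and the condensation in a dimple to Refs.~\onlinecite{Pinkse,Stamper}. In this paper, we formulate the transport model (section~\ref{sec:model}), solve it for this taper (section~\ref{sec:flow}) and prove the stability of the solution (section~\ref{sec:stab}). Section~\ref{sec:bec} follows the measured beam of Ref.~\onlinecite{Mahnke} through to a condensate, with losses included. This requires one fortieth of the flux and one tenth of the length of Ref.~\onlinecite{Mandonnet}. To our knowledge, the solution, its stability and this application are new.

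\section{Transport equations for a tapered guide}
\label{sec:model}
The atoms move in the potential $m\omega(z)^2r^2/2$ and are removed where it exceeds $U(z)$. We define the thermal velocity $v=\sqrt{T/m}$, the area $A=2\pi v^2/\omega^2$ and the line density $\mathcal N=nA$. The cross section $\sigma$ sets the length $\ell=1/(n\sigma)$ and the rate $\gamma=n\sigma v$. We assume a classical gas in local equilibrium, with $\gamma\ll\omega$ and a flow velocity $u\ll v$.

Up to terms of order $u^2/v^2$, the momentum balance is $\partial_z(\mathcal NT)=-2\mathcal NT\,\partial_z\ln\omega$. Hence $\mathcal NT\omega^2=2\pi nT^2/m$ is uniform. The atom flux $\Phi=\mathcal Nu$ and the energy flux $J$ obey
\begin{align}
\partial_t\mathcal N+\partial_z\Phi&=-S,\label{eq:N}\\
\partial_t\left(\tfrac52\mathcal NT\right)+\partial_zJ&=-Q,\label{eq:E}\\
J&=\tfrac72T\Phi-\kappa\,\partial_zT.\label{eq:J}
\end{align}
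The conductivity is $\kappa=kAv/\sigma=k\mathcal Nv^2/\gamma$. A homogeneous gas corresponds to $k=75\sqrt\pi/64\approx2.1$~\cite{Chapman}. Since Ref.~\onlinecite{Meppelink} found five times the homogeneous value, we use $k=10$. This number will affect only the dimensions of the channel and the flow velocity.

Evaporation, background collisions and recombination give
\begin{align}
S&=\mathcal N(\Gamma_e+\Gamma_1+\Gamma_3),\\
Q&=\mathcal N\left[(U+2T)\Gamma_e+\tfrac52T\Gamma_1+\tfrac{11}{6}T\Gamma_3\right].
\end{align}
For evaporation we use the fit of Ref.~\onlinecite{Roos}. For $8\le U/T\le13$ and $\gamma\ll\omega$, a colliding atom evaporates with probability $2.0\,e^{-U/T}$ and removes the energy $U+2.0\,T$. The mean collision rate in a guide is $2\gamma/\sqrt\pi$, so
\begin{equation}
\Gamma_e=\epsilon\gamma,\qquad \epsilon=(4/\sqrt\pi)\,e^{-U/T}.
\end{equation}
A thermal gas has the three-body loss coefficient $6K_3$, where $K_3$ is the condensate value~\cite{Kagan}. Averaging over the radial profile gives $\Gamma_3=2K_3n^2$. Each lost atom has kinetic energy $3T/2$ and potential energy $T/3$.

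Finally, a barrier of height $W$ and radial frequency $\omega_s$ transmits the effusive flux
\begin{equation}
F=\frac{\rho T^3}{2\pi\hbar^3\omega_s^2}\,e^{-W/T},\label{eq:F}
\end{equation}
with energy $W+3T$ per atom. For $4\le W/T\le7$, the simulations of Ref.~\onlinecite{Roos} agree with this flux to $12\,\%$. We use it as the boundary law for all barriers.

\section{Construction of a stationary isobaric flow}
\label{sec:flow}
We choose $U=8T$ in the stationary state, so that $\epsilon=7.57\times10^{-4}$. Define
\begin{equation}
r_1=\frac{\Gamma_1}{\Gamma_e},\quad r_3=\frac{\Gamma_3}{\Gamma_e},\quad D=1-\frac{r_1}{4}-\frac{13r_3}{36}.
\end{equation}
The subscripts $0$ and $L$ denote the inlet and the outlet. Our first result is the following.

\emph{Fix the pressure and two temperatures $T_0>T_L$ at which $D>0$. For every inlet flux $\Phi_0>0$, there is a static channel of finite length with a stationary flow that cools from $T_0$ to $T_L$.}

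To construct it, let $\zeta=\ln(T_0/T)$. At constant pressure, $n\propto e^{2\zeta}$, $r_1\propto e^{-3\zeta/2}$ and $r_3\propto e^{5\zeta/2}$. Thus $D$ is concave in $\zeta$ and takes its minimum $D_{\min}>0$ at one end. We set
\begin{gather}
C=\tfrac32\Gamma_eD,\qquad \nu=\frac{2(1+r_1+r_3)}{3D},\\
u=v\sqrt{3k\epsilon D},\qquad \Lambda=\frac uC=2\ell\sqrt{\frac{k}{3\epsilon D}}.
\end{gather}
Here $C$ is the relative cooling rate along the flow and $\Lambda$ is the length scale of the temperature profile. The channel and the flow are
\begin{gather}
z=\int_0^\zeta\Lambda\,d\zeta',\qquad
\Phi=\Phi_0\exp\left(-\int_0^\zeta\nu\,d\zeta'\right),\nonumber\\
\omega^2=2\pi nv^2u/\Phi,\qquad U=8T.\label{eq:sol}
\end{gather}

We verify the equations in turn. The choice of $\omega$ gives $\mathcal Nu=\Phi$, and $nT^2$ is uniform by construction. Since $\nu C=\Gamma_e+\Gamma_1+\Gamma_3$, we have $\partial_z\Phi=-\mathcal N\nu C=-S$. The conducted heat is
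\begin{equation}
\frac{\kappa T}{\Lambda}=\Phi T\,\frac{kv^2C}{\gamma u^2}=\frac{\Phi T}{2},
\end{equation}
so $J=4T\Phi$. Therefore
\begin{align}
-\partial_zJ&=4\mathcal NTC(1+\nu)\nonumber\\
&=\mathcal NT\left[6\Gamma_eD+4(\Gamma_e+\Gamma_1+\Gamma_3)\right]=Q,
\end{align}
which completes the verification.

Integrating $\Lambda$ and $\nu-\frac23=(\frac56r_1+\frac{49}{54}r_3)/D$ with $D\ge D_{\min}$ gives
\begin{gather}
L\le\ell_0\sqrt{\frac{k}{3\epsilon D_{\min}}}\left(1-\frac{T_L^2}{T_0^2}\right),\label{eq:L}\\
\frac{\Phi_L}{\Phi_0}\ge\left(\frac{T_L}{T_0}\right)^{2/3}
\exp\left(-\frac{\frac59|\Delta r_1|+\frac{49}{135}|\Delta r_3|}{D_{\min}}\right),\label{eq:yield}
\end{gather}
where $\Delta$ is the change from inlet to outlet. Without recombination, the single condition $\Gamma_e>\Gamma_1/4$ at the inlet permits any gain in $\rho$ within a bounded length, as long as the gas remains classical. Neither conduction nor background loss then limits the gain.

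The exponent $2/3$ is close to the best possible. In any stationary flat channel with $U=8T$ and decreasing temperature, $Q\le10TS$ and $J\ge\frac72T\Phi$. Hence $d\ln J/d\ln\Phi\le20/7$. If $J/(T\Phi)$ is the same at both ends, this implies $\Phi_L/\Phi_0\le(T_L/T_0)^{7/13}$.

\section{Stability of the flow}
\label{sec:stab}
Stability is not obvious, because a warm region evaporates faster and draws in more hot gas. We assume that the inlet reservoir is regulated to constant pressure and temperature. The profiles $\omega(z)$ and $U(z)$ remain fixed.

At constant pressure, Eq.~(\ref{eq:E}) becomes $\partial_zJ=-Q$. Eliminating $\Phi$ from Eqs.~(\ref{eq:N}) and (\ref{eq:J}) gives
\begin{align}
\tfrac72\mathcal N\partial_t\ln T={}&-\frac JT\,\partial_z\ln T+\partial_z(\kappa\,\partial_z\ln T)\nonumber\\
&-\left(\frac QT-\frac72S\right).\label{eq:T}
\end{align}
Let $\theta=\delta T/T$ and $y=\delta J/(T\Phi)$. Primes denote derivatives with respect to the stationary coordinate $\zeta$. Since $\kappa\propto T^{3/2}$, the first two terms on the right vary by
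\[
\frac\Phi\Lambda(y-4\theta-4\theta')+\frac1{2\Lambda}\left[\Phi\left(\theta'-\tfrac32\theta\right)\right]'.
\]
At fixed $z$, the three contributions to $S$ scale as $T^{-5/2}e^{-U/T}$, $T^{-1}$ and $T^{-5}$. With $g_i=\Gamma_i/C$, this yields
\begin{align*}
\delta Q&=\frac{T\Phi}{\Lambda}\left(57g_e-\tfrac{22}3g_3\right)\theta,\\
\delta\left(\frac QT-\frac72S\right)&=\frac\Phi\Lambda\left(\tfrac{111}4g_e+g_1+\tfrac{25}3g_3\right)\theta.
\end{align*}
The definition of $C$ implies $g_e=\frac23+\frac14g_1+\frac{13}{36}g_3$ and $\nu=\frac23+\frac54g_1+\frac{49}{36}g_3$. The linearized equations are thus
\begin{align}
\frac7{2C}\,\partial_t\theta&=\tfrac12\theta''-a\theta'-b\theta+y,\label{eq:lin}\\
y'&=(1+\nu)y-c\theta,\label{eq:y}
\end{align}
with
\begin{align}
a&=\tfrac{61}{12}+\tfrac58g_1+\tfrac{49}{72}g_3,\nonumber\\
b&=22+7g_1+\tfrac{52}3g_3,\label{eq:abc}\\
c&=38+\tfrac{57}4g_1+\tfrac{53}4g_3.\nonumber
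\end{align}
At the inlet, $\theta=0$. At the outlet, we allow either regulation, $\theta=y=0$, or
\begin{equation}
\theta'=R\theta,\quad y=Y\theta,\qquad R\le4,\quad|Y|\le6.5.\label{eq:bc}
\end{equation}

Equation~(\ref{eq:bc}) covers a barrier leading to another regulated reservoir. Let its height be $wT_L$ with $\frac12\le w\le1$, and let the constant return flux be a fraction $x\le\frac15$ of the stationary forward flux. Equation~(\ref{eq:F}) gives $\delta\Phi/\Phi=(w-\frac12)\theta/(1-x)$, and Eq.~(\ref{eq:J}) gives $\theta'=7\delta\Phi/\Phi+\frac{19}2\theta-2y$. It follows that
\begin{align*}
0<Y&=\frac{(w+3)(w-\frac12)+3}{1-x}\le6.25,\\
R&=\frac{19}2-\frac{6+2(w-\frac12)^2}{1-x}\le3.5.
\end{align*}

Our second result holds for any temperature ratio $T_0/T_L$.

\emph{Suppose that $\nu\le2$ along the channel. Let $s=\zeta_L-\zeta$, $\psi=3e^{s}+2e^{-12s}$ and $\alpha=0.4\min C$. Then every classical solution of the linearized problem with $|\theta|\le M\psi$ at $t=0$ obeys $|\theta|\le M\psi e^{-\alpha t}$ for all $t>0$.}

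The proof uses the comparison method for parabolic equations~\cite{Protter}, with a second function $\chi=45e^s-12e^{-12s}$ to control the nonlocal term $y$. Equation~(\ref{eq:abc}) gives $0<c\le30.4+11.4\nu$. For $\frac23\le\nu\le2$, this is less than both $15(2+\nu)$ and $6(11-\nu)$. Hence
\begin{align}
(1+\nu)\chi-\chi'&=45(2+\nu)e^s+12(11-\nu)e^{-12s}\nonumber\\
&\ge c\psi.\label{eq:chi}
\end{align}
Moreover, $b-a\ge\frac{203}{12}$ and $12a+b\ge83$, so
\begin{align}
&\tfrac12\psi''-a\psi'-b\psi+\chi\nonumber\\
&\quad=3\left(\tfrac{31}2+a-b\right)e^s+2(66-12a-b)e^{-12s}\nonumber\\
&\quad\le-\tfrac{17}{12}\psi.\label{eq:psi}
\end{align}
At the outlet, $\psi'=4.2\,\psi$ and $\chi=6.6\,\psi$.

Take $M_1>M$ and put $\Psi=M_1\psi e^{-\alpha t}$ and $X=M_1\chi e^{-\alpha t}$. Suppose that there is a first time at which $|\theta|$ touches $\Psi$. By linearity we may assume $\theta=\Psi$ at the point of contact. At this time $|\theta|\le\Psi$ everywhere. The functions $X\pm y$ are nonnegative at the outlet. By Eqs.~(\ref{eq:y}) and (\ref{eq:chi}), they satisfy $(X\pm y)'\le(1+\nu)(X\pm y)$. Integrating backward from the outlet gives $|y|\le X$ everywhere.

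The contact cannot lie at an end where $\theta=0$. Nor can it lie at an outlet obeying Eq.~(\ref{eq:bc}): there $(\Psi-\theta)'=(4.2-R)\Psi>0$, which would make $\Psi-\theta$ negative just upstream. At an interior contact, $\theta'=\Psi'$ and $\theta''\le\Psi''$. Equations~(\ref{eq:lin}) and (\ref{eq:psi}) then give
\[
\partial_t\theta\le-\tfrac{17}{42}C\Psi<-\alpha\Psi=\partial_t\Psi,
\]
which is impossible at a first contact. Letting $M_1\to M$ completes the proof.

\section{Continuous pumping of a Bose-Einstein condensate}
\label{sec:bec}
We now consider $^{87}$Rb in the state $F=2$, $m_F=2$, with $\sigma=7.1\times10^{-12}\,$cm$^2$~\cite{Roos} and $K_3=1.8\times10^{-29}\,$cm$^6$/s~\cite{Soding}. We use the background lifetime $1/\Gamma_1=240\,$s of Ref.~\onlinecite{Mahnke}. This presumes that the faster loss caused there by the switched fields of the source is removed. With $T$ in $\mu$K,
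\begin{equation}
\Gamma_e=0.80\,\rho T^2\,\mathrm s^{-1},\quad
r_1=\frac{5.2\times10^{-3}}{\rho T^2},\quad r_3=1.04\,\rho T.
\end{equation}

The measured beam has a flux $\Phi_b=7.6\times10^7\,$s$^{-1}$, a velocity of $25.6\,$cm/s, and axial and radial temperatures of $93$ and $77\,\mu$K. Its energy per atom in the quadrupole guide is $(342.5+46.5+3\times77)\,\mu\mathrm K=620\,\mu$K.

As in Ref.~\onlinecite{Roos}, the beam thermalizes in a reservoir behind an entrance barrier. We keep the experimental radial frequency of $2\pi\times170\,$Hz and choose $T=250\,\mu$K, $\rho=6.4\times10^{-7}$ and $U=8T$. The top of the barrier is level with the incoming guide and lies $5T$ above the reservoir floor. Each incoming atom thus brings $7.48\,T$, while $r_1=0.130$ and $r_3$ is negligible. Equation~(\ref{eq:F}) gives a return flux $F=2.11\times10^7\,$s$^{-1}$. The evaporated flux $E$ and the available flux $\Phi_a$, which carries $4T$ per atom, obey
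\begin{align}
\Phi_b&=F+(1+r_1)E+\Phi_a,\\
7.48\,\Phi_b&=8F+\left(10+\tfrac52r_1\right)E+4\Phi_a.
\end{align}
The solution is $E=3.10\times10^7\,$s$^{-1}$ and $\Phi_a=1.98\times10^7\,$s$^{-1}$. The reservoir holds $E/\Gamma_e=9.7\times10^8$ atoms. Its length is $1.9\,\mathrm{cm}\approx5\ell$, so almost every incoming atom collides. Here and at each later junction, we set aside at least $10\,\%$ of the flux for an adjustable overflow, as a reserve for regulation.

\begin{table*}
\caption{The four channels. Arrows lead from inlet to outlet. Outlet fluxes are lower bounds from Eq.~(\ref{eq:yield}), lengths are upper bounds from Eq.~(\ref{eq:L}), and frequencies follow from Eq.~(\ref{eq:sol}) with the listed fluxes.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Channel&1&2&3&4\\ \hline
$T$ ($\mu$K)&$250\to10$&$8\to2$&$1.6\to0.625$&$0.5\to0.3$\\
$\rho$&$6.4\times10^{-7}\to0.050$&$0.001\to0.128$&$0.00745\to0.200$&$0.0335\to0.200$\\
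$r_1$&$0.130\to0.001$&$0.081\to0.010$&$0.273\to0.067$&$0.622\to0.289$\\
$r_3$&$0.000\to0.521$&$0.008\to0.267$&$0.012\to0.130$&$0.017\to0.063$\\
$D_{\min}$&0.811&0.901&0.927&0.838\\
$\Phi$ ($10^5\,$s$^{-1}$)&$178\to15.0$&$13.5\to4.62$&$4.15\to1.87$&$1.68\to0.939$\\
$L$ (cm)&27&2.7&3.6&3.7\\
$\omega/2\pi$ (kHz)&$1.4\to10$&$1.1\to2.7$&$0.49\to0.93$&$0.28\to0.43$
\end{tabular}
\end{ruledtabular}
\end{table*}

The first channel of Table~\ref{tab} reaches $\rho=0.05$, which is $5\times10^5$ times the measured value. It cannot be extended much further, because $D>0$ requires $\rho T<2.7\,\mu$K. We therefore lower the pressure and repeat the process.

To do so, we terminate a channel with outlet values $(T,\rho)$ by a barrier of height $wT$. Behind it lies a short reservoir with its floor raised by $0.8\,T$, a temperature $\tilde T=0.8\,T$ and any $\tilde\rho\le0.17\rho$. For $0.8\le w\le1$, Eq.~(\ref{eq:F}) gives the return fraction
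\begin{equation}
x=0.8^3\,(\tilde\rho/\rho)\,e^{1-w/4}<\tfrac15.
\end{equation}
The net energy flux equals $4T\Phi$ if $(w+3)-x(w+2.4)=4(1-x)$, that is, if
\begin{equation}
w=1-\frac{0.6\,x}{1-x}.
\end{equation}
The right side is continuous in $w$ and lies in $[0.85,1]$, so a solution exists. The frequency $\omega_s$ is then chosen to match the atom flux. Relative to the raised floor, each transferred atom brings $3.2\,T=4\tilde T$, as the next channel requires. A reservoir of length $5\ell$ without evaporation loses less than $2\,\%$ of the flux. The height and width of its overflow are chosen to close its two balances.

The fourth channel opens directly into a short, wide cell at $T=0.3\,\mu$K and $\rho=0.2$. The cell has $U=8T$ and contains a flat-bottomed dimple. Atoms lost outside the dimple remove on average the energy $\bar eT$, where
\begin{equation}
\bar e=\frac{10+\frac52r_1+\frac{11}6r_3}{1+r_1+r_3}=8.02.
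\end{equation}
Atoms lost inside remove $e_dT$. This is below $4T$ and at least the chemical potential $T\ln\rho=-1.61\,T$. If the dimple takes a fraction $f$ of the flux, the energy balance is $4=(1-f)\bar e+fe_d$, so
\begin{equation}
f=\frac{\bar e-4}{\bar e-e_d}\ge0.417.
\end{equation}
The volumes of the cell and the dimple are chosen to absorb these two shares. The dimple therefore receives at least $3.9\times10^4$ atoms/s.

We treat the gas in the dimple as uniform, in the Hartree-Fock approximation~\cite{Pethick}, and choose the condensate density $n_c=2\lambda^{-3}=5.0\times10^{13}\,$cm$^{-3}$. With the coupling constant $g$ for a scattering length of $5.3\,$nm, $gn_c/T=0.062$. The thermal density is then
\begin{equation}
n_T=\lambda^{-3}\,\mathrm{Li}_{3/2}(e^{-0.062})=1.82\,\lambda^{-3},
\end{equation}
and the required depth is $g(n_c+2n_T)-T\ln\rho=0.54\,\mu$K. The total loss from the dimple per condensed atom is~\cite{Kagan}
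\begin{align}
&\frac{K_3}{n_c}\left(n_c^3+9n_c^2n_T+18n_cn_T^2+6n_T^3\right)\nonumber\\
&\qquad+\Gamma_1\left(1+\frac{n_T}{n_c}\right)=1.30\,\mathrm s^{-1}.
\end{align}
The stationary condensate thus contains
\begin{equation}
N_0\approx\frac{3.9\times10^4}{1.30}=3\times10^4
\end{equation}
atoms in a volume of $(8.5\,\mu\mathrm m)^3$. This is our main prediction.

All four channels have $\nu\le1.31$. The first three end in barriers that obey Eq.~(\ref{eq:bc}). Section~\ref{sec:stab} therefore applies to each channel if the reservoirs are regulated and the final cell is held at constant temperature and energy uptake. The guaranteed decay times are at most $300\,$s.

The assumptions of the model can be checked on the solution. Along the channels, $u^2/v^2<0.023$, $\ell/\Lambda<0.008$, $\hbar\omega/T<0.08$ and $\rho\le0.2$. The correction to the evaporation rate for finite $\gamma/\omega$ given in Ref.~\onlinecite{Roos} reaches $12\,\%$ at the end of the first channel and is smaller elsewhere. The thermal flux incident on the dimple is about a hundred times its loss, which supports local equilibrium. The prediction also tolerates a sizable error in the evaporation law. Lowering $\epsilon$ by one third multiplies $r_1$ and $r_3$ by $1.5$. The same steps then give $N_0\approx1.3\times10^4$, with $\nu<2$ throughout.

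\section{Conclusion}
We have constructed a stationary, linearly stable flow that raises the phase-space density of a collisionally loaded reservoir as $T^{-7/2}$, in the presence of heat conduction and inelastic loss. Within the model, the beam of Ref.~\onlinecite{Mahnke} suffices for a gain of more than seven orders of magnitude over the measured reservoir. The predicted condensate is comparable to or larger than that of Ref.~\onlinecite{Chen} and needs no laser cooling after the source.

No experiment or simulation has been performed. The model treats the beam as steady and omits sound waves, $d$-wave scattering, the effect of gravity on the evaporation surface, heating by recombination products and edge effects in the dimple. The stability proof assumes ideal regulation of the reservoirs and does not cover unregulated operation or start-up. A realization would need a depth of $2\,$mK at the hot end, radial frequencies up to $10\,$kHz, a floor that is flat on the scale of the local temperature, and technical heating well below $4\,$nK/s in the last channel. The first channel avoids the submicrokelvin requirements and is the natural first test. It is predicted to deliver $1.5\times10^6$ atoms/s from a gas at $\rho=0.05$.

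\end{document}
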